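\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[top=3cm,bottom=2cm,left=3cm,right=3cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{pro}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{de}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{re}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\e}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\cT}{\mathcal T}
\newcommand{\cK}{\mathcal K}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cH}{\mathcal H}
\newcommand{\cG}{\mathcal G}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\title[Optimal scattering bounds for the INLS]{Optimal scattering bounds for the non-radial inhomogeneous NLS}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the focusing equation
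\[
iu_t+\Delta u+|x|^{-b}|u|^{p-1}u=0
\]
in $\R^N$, for $N\ge1$ and $0<b<\min\{2,N\}$. Campos and Cardoso, among others, proved that intercritical solutions below the ground state scatter when $N\ge3$ and $b<N/2$. We determine how large the scattering norm can be. At relative distance $\delta$ from the threshold, its normalized supremum is $e_0^{-1}\log(1/\delta)+O(1)$ in the whole intercritical range, where $e_0$ is the unstable eigenvalue of the ground state $Q$. At the mass-critical endpoint it is asymptotic to $\frac{\pi\|xQ\|_2}{2\|Q\|_2}\delta^{-1/2}$. For $N\ge2$, a logarithmic bound holds with no hypothesis on the energy, which may be infinite, as long as the potential energy stays below that of $Q$. The proofs rest on a Virial-Morawetz estimate that is uniform up to the threshold, obtained by truncating the virial identity in the spectrum of the generator of dilations.
\end{abstract}

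\maketitle

\section{Introduction}

This paper is concerned with the focusing inhomogeneous nonlinear Schr\"odinger equation (INLS)
\begin{equation}\label{INLS}
\begin{cases}
iu_t+\Delta u+|x|^{-b}|u|^{p-1}u=0,\\
u(0)=u_0,
\end{cases}
\end{equation}
where $x\in\R^N$, $N\ge1$ and $0<b<\min\{2,N\}$. It models beams in a medium whose nonlinear response decays in space (see \cite{GS}). The scaling $u\mapsto\lambda^{\frac{2-b}{p-1}}u(\lambda x,\lambda^2t)$ preserves the equation and the $\dot H^{s_c}$ norm, where
\[
s_c=\frac N2-\frac{2-b}{p-1}.
\]
We treat the intercritical range $0<s_c<1$ and its mass-critical endpoint $s_c=0$. The mass, potential energy and energy are
\[
M[u]=\int|u|^2,\qquad P[u]=\int|x|^{-b}|u|^{p+1},\qquad E[u]=\frac12\int|\nabla u|^2-\frac{P[u]}{p+1}.
\]
A \emph{solution} on an interval $I$ is a distributional solution $u\in C(I;L^2)$ such that $P[u(t)]$ is locally integrable, and locally bounded if $s_c>0$. Solutions conserve mass, and $H^1$ solutions also conserve energy.

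Let us recall what is known. Local well-posedness in $H^1$ is due to Genoud and Stuart \cite{GS}. Let $Q$ be the ground state, that is, the positive radial $H^1$ solution of
\[
\Delta Q-Q+|x|^{-b}Q^p=0 .
\]
Genoud \cite{Gen} and Farah \cite{Far} showed that an $H^1$ solution is global and bounded in $H^1$ if, for some $\delta>0$,
\begin{gather}
M[u_0]^{1-s_c}E[u_0]^{s_c}\le(1-\delta)M[Q]^{1-s_c}E[Q]^{s_c},\label{ME}\\
\|u_0\|_{L^2}^{1-s_c}\|\nabla u_0\|_{L^2}^{s_c}<\|Q\|_{L^2}^{1-s_c}\|\nabla Q\|_{L^2}^{s_c},\label{MK}
\end{gather}
and that \eqref{MK} then persists in time. For $s_c=0$ these conditions are read as $M[u_0]\le(1-\delta)M[Q]$.

For $0<s_c<1$, scattering under \eqref{ME} and \eqref{MK} was obtained for radial data in \cite{FG,Cam}, and for general data by concentration-compactness in \cite{MMZ,CFGM}. Campos and Cardoso \cite{CC}, following Dodson and Murphy \cite{DoMu,Mur}, proved it by a Virial-Morawetz argument for $N\ge3$ and $b<N/2$. Their theorem is our starting point. For $N\ge2$ and $b<N/2$, Dinh and Keraani \cite{DK} showed that an $H^1$ solution scatters under the weaker condition \eqref{MP} below, with $\delta>0$. That condition goes back to Duyckaerts and Roudenko \cite{DR}; see also \cite{CC2}. The case $s_c=0$, $N\ge3$, $b<N/2$ is due to Liu, Miao and Zheng \cite{LMZ}. Solutions at the threshold are studied in \cite{CFM,Liu}.

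These theorems give no rate for the scattering norm in terms of $\delta$. Our aim is to find the optimal one. For $u\ne0$ we use the scale-invariant quantity
\[
\cT[u;I]=\frac{M[Q]}{M[u]P[Q]}\int_IP[u(t)]\,dt,
\]
which equals $|I|$ for the standing wave $e^{it}Q$. For the solutions considered here, Lemma \ref{local} gives $\|u\|_{L^q_IL^r_x}^q\lesssim(1+\cT[u;I])M[u]^{q/2}$ for every $L^2$-admissible pair with $2<q<\infty$. Our first result makes no assumption on the energy.

\begin{theorem}[Scattering criterion]\label{crit}
Let $N\ge2$, $0<b<2$, $0<s_c<1$ and $0\le\delta<1$. Let $u\neq0$ be a solution on $I$, of finite or infinite energy, such that
\begin{equation}\label{MP}
\sup_{t\in I}M[u]^{1-s_c}P[u(t)]^{s_c}\le(1-\delta)M[Q]^{1-s_c}P[Q]^{s_c}.
\end{equation}
\begin{itemize}
\item[(i)] If $\delta>0$, then
\[
\cT[u;I]\le C(N,p,b)\log(2/\delta).
\]
If moreover $I=[0,+\infty)$, then $u$ scatters forward in $L^2$, and in $H^1$ if it is an $H^1$ solution.
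\item[(ii)] If $\delta=0$ and $I=[0,+\infty)$, then either $u$ scatters in the same sense or, after a scaling and a phase rotation, $\|u(t)-e^{it}Q\|_{L^2}$ tends to zero exponentially.
\end{itemize}
\end{theorem}

\begin{re}\label{oneD}
For $N=1$ and $0<b<1$ we prove the same statement for solutions in $L^\infty_{t,x}$. The constant then also depends on the $L^\infty_{t,x}$ norm of $u$, rescaled to have mass $M[Q]$. The same proviso applies to Proposition \ref{virial} when $N=1$ and $s_c>0$. It is harmless under \eqref{ME} and \eqref{MK}, since $H^1(\R)\subset L^\infty$.
\end{re}

The main tool is an estimate whose constant does not degenerate at the threshold. Let $\cQ=\{e^{i\theta}Q\}$ if $s_c>0$, and $\cQ=\{e^{i\theta}\lambda^{N/2}Q(\lambda\,\cdot)\}$ if $s_c=0$, where $\theta\in\R$ and $\lambda>0$. Put $d(t)=\operatorname{dist}_{L^2}(u(t),\cQ)$.

\begin{pro}[Virial-Morawetz estimate]\label{virial}
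Let $0\le s_c<1$, and let $u$ be a solution on $[t_-,t_+]$ such that
\begin{equation}\label{norm}
M[u]\le M[Q]\ \text{ if }s_c=0,\qquad M[u]=M[Q]\text{ and }\sup_tP[u(t)]\le P[Q]\ \text{ if }s_c>0.
\end{equation}
Then
\[
\int_{t_-}^{t_+}P[u(t)]\,d(t)^2\,dt\le C(N,p,b)\big(d(t_-)+d(t_+)\big).
\]
\end{pro}

Let $L_+=-\Delta+1-p|x|^{-b}Q^{p-1}$ and $L_-=-\Delta+1-|x|^{-b}Q^{p-1}$. For $s_c>0$, let $e_0>0$ be the unstable eigenvalue of the linearized equation (Lemma \ref{spec}): there are real $Y_1,Y_2\in H^1$ with
\begin{equation}\label{eig}
L_+Y_1=-e_0Y_2,\qquad L_-Y_2=e_0Y_1,\qquad \int Y_1Y_2=1.
\end{equation}
Our main theorem is the sharp quantitative form of the theorem of \cite{CC}.

\begin{theorem}\label{main}
Let $N\ge1$, $0<b<\min\{2,N\}$, $0\le s_c<1$ and $0<\delta<1$. Let $u_0\ne0$ satisfy \eqref{ME} and \eqref{MK}, with $u_0\in H^1$ if $s_c>0$ and $u_0\in L^2$ if $s_c=0$. Then $u$ is global and scatters in both time directions in $L^2$, and in $H^1$ if $u_0\in H^1$. The supremum $\cT^*(\delta)$ of $\cT[u;\R]$ over these solutions is finite, and as $\delta\to0$,
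\begin{align}
\cT^*(\delta)&=\frac1{e_0}\log\frac1\delta+O(1)&&\text{if }0<s_c<1,\label{loglaw}\\
\cT^*(\delta)&=\Big(\frac{\pi\|xQ\|_{L^2}}{2\|Q\|_{L^2}}+o(1)\Big)\frac1{\sqrt\delta}&&\text{if }s_c=0.\label{sqrtlaw}
\end{align}
\end{theorem}

\begin{re}
Conditions \eqref{ME} and \eqref{MK} imply \eqref{MP}, so the logarithm in Theorem \ref{crit} is optimal. We do not determine the best constant in Theorem \ref{crit}, and we do not treat $s_c=1$ or $b=0$.
\end{re}

\begin{re}
Logarithmic laws with an error $o(\log\frac1\delta)$ were proved for homogeneous equations by Duyckaerts and Merle \cite{DM} in the energy-critical case, and by Ma \cite{Ma} in the intercritical case. Their starting point is the scattering theorem together with the classification of threshold solutions. We use neither.

The virial identity is truncated in space in \cite{CC}. We truncate it in the spectrum of the generator of dilations, which singles out no length scale. Bounded monotone functions of this generator appear in linear scattering theory, notably in Soffer \cite{Sof}. The errors are controlled by a long-time Strichartz estimate in the spirit of Dodson \cite{Dod}, with the dilation spectrum in place of frequency. Lemma \ref{onepass} is an analogue of the one-pass theorem of Nakanishi and Schlag \cite{NS}.
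\end{re}

Section 2 fixes notation and collects basic estimates. Proposition \ref{virial}, Theorem \ref{crit} and Theorem \ref{main} are proved in Sections 3, 4 and 5, respectively.

\section{Notation and basic estimates}

We write $\|\cdot\|$ for the $L^2(\R^N)$ norm, $\la g,h\ra=\Re\int g\bar h$, and $L_b=L^{p+1}(|x|^{-b}dx)$. The embedding $H^1\subset L_b$ is compact. Set
\[
\alpha=p-1,\quad\beta=\frac{N\alpha}2+b=2+\alpha s_c,\quad q=\frac{2(p+1)}\beta,\quad\nu=\min\{1,q-2\},\quad\kappa=\frac b{8(p+1)} .
\]
Then $2<q\le p+1$, with equality when $s_c=0$. Let $f(g)=|x|^{-b}|g|^\alpha g$, and let $f'$ be its real derivative. The dilations and their generators are
\[
T_sg(x)=g(e^sx),\qquad U_s=e^{Ns/2}T_s,\qquad\Gamma=x\cdot\nabla,\qquad\Lambda=\Gamma+\tfrac N2 .
\]
Thus $U_s=e^{s\Lambda}$ is unitary and $P[U_sg]=e^{\beta s}P[g]$. Implicit constants depend only on $N,p,b$, subject to Remark \ref{oneD}, unless we say otherwise.

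\subsection{Strichartz estimates}
Let $X(I)=L^q(I;L_b)$. With $r=N(p+1)/(N-b)$, the pair $(q,r)$ is $L^2$-admissible, and $L^{r,2}\subset L_b$ by H\"older's inequality in Lorentz spaces. The Strichartz estimate in $L^q_tL^{r,2}_x$ (see \cite{KT,LMZ}) therefore gives $\|e^{it\Delta}g_0\|_{X}\lesssim\|g_0\|$. By H\"older's inequality,
\begin{equation}\label{Hol}
\int_I\!\int|x|^{-b}|v|^\alpha|g_1g_2|\le\Big(\int_IP[v]^{\frac1{1-s_c}}dt\Big)^{1-\frac2q}\|g_1\|_{X(I)}\|g_2\|_{X(I)}.
\end{equation}

For a right-continuous $g:I\to L^2$, let
\[
\|g\|_{V^2(I)}=\sup_I\|g(t)\|+\sup_{t_0<t_1<\cdots}\Big(\sum_k\|e^{-it_{k+1}\Delta}g(t_{k+1})-e^{-it_k\Delta}g(t_k)\|^2\Big)^{1/2}.
\]
We use two properties of this norm.
\begin{itemize}
\item[(V1)] If $g$ is continuous and $(i\partial_t+\Delta)g=h$, the second term is the supremum of $|\int\la h,\chi\ra dt|$ over the \emph{atoms} $\chi=\sum_k1_{J_k}(t)e^{it\Delta}\chi_k$. Here the $J_k$ are disjoint intervals, $\chi_k\in H^1$ and $\sum\|\chi_k\|^2\le1$. This follows from Duhamel's formula and duality. Atoms satisfy $\|\chi\|_{V^2}\lesssim1$.
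\item[(V2)] If $\|g\|_{V^2(I)}\le1$, then $g=\sum_{n\ge0}g_n$, where $g_n$ is a free solution of $L^2$ norm $O(2^{-n})$ on each of $O(4^n)$ intervals partitioning $I$ (see \cite[Proposition 2.5]{HHK}).
\end{itemize}
By (V2), estimates for free solutions in $X$, in a Strichartz space with time exponent larger than $2$, or in a weighted space $L^4_xL^\infty_t$ extend to $V^2$.

Write $S_u(I)=\int_IP[u(t)]\,dt$.

\begin{lem}[Local theory]\label{local}
Let $u,\tilde u$ be solutions on $I\ni t_0$ with masses $O(1)$ and, if $s_c>0$, potential energies $O(1)$. Put $\e=u-\tilde u$.
\begin{itemize}
\item[(i)] If $S_u(I)+S_{\tilde u}(I)\le L$, then $\|\e\|_{V^2(I)}+|S_u(I)-S_{\tilde u}(I)|\lesssim_L\|\e(t_0)\|$.
\item[(ii)] If $S_u(I)\le\eta_0$, where $\eta_0$ is small, and $\|\e(t_0)\|$ is small in terms of $\eta_0$, then $S_{\tilde u}(I)\le2\eta_0$ and
\[
\|\e-e^{i(t-t_0)\Delta}\e(t_0)\|_{V^2(I)}\le C\eta_0^{1-2/q}\|\e(t_0)\|\le\tfrac12\|\e(t_0)\|.
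\]
\end{itemize}
\end{lem}

\begin{proof}
On compact intervals, (V1) and \eqref{Hol} bound the $V^2$ norm of the Duhamel term of $\e$ by $C(S_u+S_{\tilde u})^{1-2/q}\|\e\|_X$. Subdividing $I$ gives the bound for $\e$ in (i), and in particular for $u$ and $\tilde u$ themselves. The bound for $S_u-S_{\tilde u}$ then follows from \eqref{Hol}. Part (ii) follows by a continuity argument.
\end{proof}

When $s_c=0$, the same estimates give local well-posedness in $L^2$ by contraction in $X$, and a solution continues as long as $S_u$ is finite. In the next lemma, conservation of energy upgrades the topology of scattering; compare \cite{BGTV}.

\begin{lem}\label{scat}
Let $u$ be as in Lemma \ref{local}, with $S_u([0,+\infty))<\infty$. Then $u$ scatters forward in $L^2$. If $u$ is a bounded $H^1$ solution, it scatters in $H^1$.
\end{lem}

\begin{proof}
Since $u\in V^2$, $e^{-it\Delta}u(t)$ has a limit $u_+$ in $L^2$. In the $H^1$ case the convergence is also weak in $H^1$. By dispersion $P[e^{it\Delta}u_+]\to0$, so $P[u(t)]\to0$ by the Gagliardo-Nirenberg inequality. Hence $\|\nabla u(t)\|^2\to2E[u]$, and it suffices to prove $2E[u]\le\|\nabla u_+\|^2$.

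Let $u_n$ be the $H^1$ solution with $u_n(n)=e^{in\Delta}u_+$, so that $2E[u_n]\le\|\nabla u_+\|^2$. Solve backward in time. As long as $P[u_n]\le1+\sup P[u]$ and $S_{u_n}\le1+S_u$, the functions $u_n$ are bounded in $H^1$ and, by Lemma \ref{local}, $\|u_n-u\|_{V^2}\to0$. This improves both inequalities, so they hold on $[0,n]$ for large $n$. Thus $u_n(0)\rightharpoonup u(0)$ in $H^1$, and $E[u]\le\liminf E[u_n]$.
\end{proof}

\subsection{The ground state}
We take the following facts from \cite{GS,Gen,Far}; uniqueness is due to \cite{Tol,Yan,Gen2}. The function $Q$ is continuous and positive, $\partial_rQ<0$ for $r>0$, and $Q=e^{-(1+o(1))|x|}$ at infinity. The functional
\[
K[g]=\|\nabla g\|^2-\tfrac\beta{p+1}P[g]
\]
vanishes at $Q$. The sharp Gagliardo-Nirenberg inequality can be written as
\begin{equation}\label{GN}
\frac\beta{p+1}P[g]\le\|\nabla g\|^2\left(\frac{M[g]^{1-s_c}P[g]^{s_c}}{M[Q]^{1-s_c}P[Q]^{s_c}}\right)^{\alpha/\beta},
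\end{equation}
with equality only for multiples of the functions $U_sQ$. The radial equation for $Q$ gives
\begin{equation}\label{Qb}
|\Gamma^kQ|\lesssim(1+|x|)^kQ\quad(k\le3),\qquad\Lambda Q\in H^1,
\end{equation}
and
\begin{equation}\label{alg}
L_+Q=-\alpha f(Q),\qquad L_+\Lambda Q=-2Q-\alpha s_cf(Q),\qquad L_-(|x|^2Q)=-4\Lambda Q.
\end{equation}

\begin{lem}\label{comp}
Let $g_n\in H^1\setminus\{0\}$ satisfy $\limsup M[g_n]\le M[Q]$ and $\limsup K[g_n]/\|\nabla g_n\|^2\le0$. If $s_c>0$, assume also $\limsup P[g_n]\le P[Q]$. Then $e^{i\theta_n}U_{\sigma_n}g_n\to Q$ in $H^1$ for some $\theta_n,\sigma_n$, with $\sigma_n=0$ if $s_c>0$.
\end{lem}

\begin{proof}
If $s_c=0$, rescale so that $P[g_n]=P[Q]$. By \eqref{GN}, the quantities $M[g_n]$, $P[g_n]$ and $\|\nabla g_n\|$ tend to their values at $Q$. Since $H^1\subset L_b$ is compact, every weak limit is an optimizer of \eqref{GN} with these same values. It is therefore a strong limit, of the form $e^{i\theta}Q$.
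\end{proof}

For $g=g_1+ig_2$, put $\cH(g)=\la L_+g_1,g_1\ra+\la L_-g_2,g_2\ra$. The proof of the next lemma follows the classical arguments of \cite{Wei,CGNT}.

\begin{lem}\label{spec}
The operator $L_-$ is non-negative, with kernel $\R Q$. The operator $L_+$ has Morse index one and trivial kernel. Moreover,
\begin{equation}\label{coer}
\cH(g)\ge c\|g\|_{H^1}^2-C\sum_{\chi\in\mathcal O}\la g,\chi\ra^2,
\end{equation}
where $\mathcal O=\{f(Q),iQ\}$ if $s_c>0$, and $\mathcal O=\{Q,iQ,\Lambda Q\}$ if $s_c=0$. If $s_c=0$, then $L_+\ge0$ on $Q^\perp$. If $s_c>0$, then \eqref{eig} has a solution with $e_0>0$.
\end{lem}

\begin{proof}
The claim on $L_-$ holds because $L_-Q=0$ and $Q>0$. By \eqref{GN}, $Q$ minimizes the $H^1$ norm at fixed $P$, so $L_+\ge0$ on $f(Q)^\perp$. As $\la L_+Q,Q\ra<0$, the index is one.

A nonzero radial element of $\ker L_+$ is a second radial eigenfunction, so it changes sign at exactly one radius. By \eqref{alg} it is orthogonal to $Q(|x|^{-b}Q^\alpha-c)$ for every $c$. This is impossible, since $|x|^{-b}Q^\alpha$ is strictly decreasing. Next,
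\[
\big(L_++(N-1)r^{-2}\big)|\partial_rQ|=br^{-b-1}Q^p.
\]
Hence $\la L_+g,g\ra\ge b\int r^{-b-1}Q^p|\partial_rQ|^{-1}g^2$ for $g$ with zero spherical means, first in $C_c^\infty(\R^N\setminus\{0\})$ and then by density. So $\ker L_+=\{0\}$.

If $s_c=0$, then $Q$ minimizes $E$ at fixed mass, so $L_+\ge0$ on $Q^\perp$. By \eqref{alg}, the null vectors of this restricted form are the multiples of $\Lambda Q$. Likewise, the form has no null vector in $f(Q)^\perp$. Since $\cH$ is a compact perturbation of the squared $H^1$ norm, \eqref{coer} follows.

Let $s_c>0$, and minimize $\la L_+g,g\ra$ over real $g\perp Q$ with $\la L_-^{-1}g,g\ra=1$. The infimum is negative, because $\la L_+\Lambda Q,\Lambda Q\ra=(2-\beta)\|\nabla Q\|^2$. The constraint controls $\|g\|_{H^{-1}}$, so minimizing sequences are bounded in $H^1$, and a weak limit $Y_1$ is a minimizer. Call the minimum $-e_0^2$ and put $Y_2=-e_0^{-1}L_+Y_1$. The Euler-Lagrange equation gives $L_-Y_2=e_0Y_1$. As $\int Y_1Y_2>0$, we can normalize.
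\end{proof}

\subsection{Averages of dilations}
For large $R$, define
\[
A_R=R\int_0^\infty e^{-Rs}T_{-s}\,ds=R(R+\Gamma)^{-1},\qquad B_R=1-A_R=R^{-1}\Gamma A_R .
\]
These operators and their adjoints are bounded, uniformly in large $R$, for every norm in which $T_s$ has norm at most $e^{C|s|}$. We have
\begin{gather}
(T_s-1)A_R=R\int_0^sT_\sigma B_R\,d\sigma,\label{diff}\\
\|g\|^2=(1-N/R)\|A_Rg\|^2+\|B_Rg\|^2.\label{pyth}
\end{gather}
Since $\nabla\Gamma=(\Gamma+1)\nabla$, we also have $\nabla A_R=R(R_*+\Lambda)^{-1}\nabla$ with $R_*=R+1-N/2$, and
\[
[\Delta,m(\Gamma)]=\nabla\cdot\big(m(\Gamma+1)-m(\Gamma-1)\big)\nabla\qquad\text{for }m(z)=z^2/(R+z)^2.
\]
The spectral theorem for $\Lambda$ then yields
\begin{equation}\label{comm}
|\la[\Delta,B_R^2]g_1,g_2\ra|\lesssim R^{-1}\|\nabla A_Rg_1\|\|\nabla A_Rg_2\|,\qquad\|\nabla A_{\rho}g\|\lesssim\|\nabla A_Rg\|\quad(1\ll\rho\le R).
\end{equation}

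Our truncated generator of dilations is
\[
\Lambda_R=\int_0^\infty k_R(s)(U_s-U_{-s})\,ds,\qquad k_R(s)=\frac{R^2e^{-R_*s}}{2R_*\sinh s}.
\]
In the variable $\log|x|$, it is a truncated Hilbert transform plus a convolution with an integrable kernel. Hence the improper integral converges strongly on $L^2$, $H^1$ and $L_b$. The operator is skew-adjoint, with symbol $2i\int k_R(s)\sin(s\xi)ds$ at $\Lambda=i\xi$. Since $sk_R(s)$ is decreasing and $\int2sk_R\,ds=1+O(1/R)$,
\begin{equation}\label{LR}
\|\Lambda_Rg\|\lesssim R\|g\|,\qquad\|(\Lambda_R-\Lambda)g\|\lesssim R^{-1}(\|g\|+\|\Lambda^2g\|).
\end{equation}

\begin{lem}[Virial identity]\label{lin}
If $g\in C([t_1,t_2];L^2)$ and $ig_t+\Delta g+h=0$ with $h\in X^*$, then
\begin{equation}\label{vir}
\tfrac12\la\Lambda_Rg,ig\ra\Big|_{t_1}^{t_2}=\int_{t_1}^{t_2}\big(\|\nabla A_Rg\|^2-\la h,\Lambda_Rg\ra\big)dt.
\end{equation}
For large $R$ and small $|s|$,
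\begin{equation}\label{kato}
\|\nabla A_Re^{it\Delta}g_0\|_{L^2_{t,x}}\lesssim R^{1/2}\|g_0\|,\qquad\||x|^{-1}(T_s-1)e^{it\Delta}g_0\|_{L^2_{t,x}}\lesssim|s|^{1/2}\|g_0\|.
\end{equation}
If $N=1$, then also
\begin{equation}\label{1d}
\||x|^{-1/2}(T_s-1)e^{it\Delta}g_0\|_{L^\infty_xL^2_t}\lesssim|s|^{1/2}\|g_0\|,\qquad\||x|^{1/4}A_Re^{it\Delta}g_0\|_{L^4_xL^\infty_t}\lesssim R^{1/4}\|g_0\|.
\end{equation}
\end{lem}

\begin{proof}
We have $\la-\Delta g,(U_s-U_{-s})g\ra=2\sinh s\,\la\nabla g,U_s\nabla g\ra$. Therefore
\[
\la-\Delta g,\Lambda_Rg\ra=R^2\la\nabla g,(R_*^2-\Lambda^2)^{-1}\nabla g\ra=\|\nabla A_Rg\|^2 .
\]
This gives \eqref{vir} for smooth data and forcing. The general case follows by approximation, applying the identity to differences.

Taking $h=0$ and using \eqref{LR}, we get the first bound in \eqref{kato}. For the second, take $R=1/|s|$ and use \eqref{diff} together with $|x|^{-1}|B_Rg|\le R^{-1}|\nabla A_Rg|$.

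Let $N=1$. By Plancherel's theorem in $t$,
\[
\|e^{it\Delta}g_0(x)-e^{it\Delta}g_0(y)\|_{L^2_t}^2\lesssim\int|e^{ix\xi}-e^{iy\xi}|^2|\hat g_0|^2\frac{d\xi}{|\xi|}\lesssim|x-y|\|g_0\|^2,
\]
which is the first bound in \eqref{1d}. We next use the maximal estimate $\|e^{it\Delta}g_0\|_{L^4_xL^\infty_t}\lesssim\|g_0\|_{\dot H^{1/4}}$ (see \cite{KPV}) and the identity $xA_R\partial_x=RB_{R-1}$. They give
\[
\||x|^\theta A_Re^{it\Delta}g_0\|_{L^4_xL^\infty_t}\lesssim R^\theta\|g_0\|_{\dot H^{1/4-\theta}}
\]
for $\theta=0,1$. Interpolate at $\theta=1/4$.
\end{proof}

\section{Proof of the Virial-Morawetz estimate}

In this section $u$ satisfies \eqref{norm}. A \emph{unit interval} is an interval on which $S_u=\eta_0$, where $\eta_0=\eta_0(N,p,b)$ is a small constant. By Lemma \ref{local},
\begin{equation}\label{dcomp}
S_u([t,t'])\le\eta_0\quad\Longrightarrow\quad d(t)\sim d(t'),
\end{equation}
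and the ratio lies in $[\frac12,2]$ when one of the two numbers is small.

Consider consecutive unit intervals $I_j=[t_j,t_{j+1})$ and a small parameter $\eta\ge0$. We define a reference solution $\phi$ and numbers $d_j$ as follows.
\begin{itemize}
\item If $d(t_j)<\eta$, we call $I_j$ \emph{near}. We put $d_j=d(t_j)$, and on $I_j$ we let $\phi=e^{i(\theta+\lambda^2t)}\lambda^{N/2}Q(\lambda x)$ be a standing wave in $\cQ$ with $\|u(t_j)-\phi(t_j)\|=d_j$. Here $\lambda=1$ if $s_c>0$.
\item Otherwise $I_j$ is \emph{far}. We put $d_j=1$, and $\phi=0$ on $I_j$.
\end{itemize}
The same rule defines $\phi$ at the last endpoint. Set $\e=u-\phi$ and $h=f(u)-f(\phi)$. By Lemma \ref{local},
\begin{equation}\label{unit}
\|\e\|_{V^2(I_j)}\lesssim d_j,\qquad\text{and}\qquad\lambda^2|I_j|P[Q]=\eta_0+O(d_j)\ \text{ if $I_j$ is near}.
\end{equation}
The jump $\psi_j=\phi(t_j)-\phi(t_j-)$ is a difference of two elements of $\cQ\cup\{0\}$. We have $\|e^{i\theta}U_\sigma Q-Q\|\sim\min\{1,|e^{i\theta}-1|+|\sigma|\}$, so \eqref{Qb} gives
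\begin{equation}\label{jump}
\|\Lambda^k\psi_j\|\lesssim\|\psi_j\|\lesssim d_{j-1}+d_j\qquad(k\le2).
\end{equation}

In the virial functional $\frac12\la\Lambda u,iu\ra$ we truncate only the part that is quadratic in $\e$:
\[
Z=\ell+\tfrac12\la\Lambda_R\e,i\e\ra,\qquad\ell=\la\Lambda\phi,i\e\ra .
\]
The main term of its derivative will be
\[
\cK=\|\nabla A_R\e\|^2-2\la\Delta\phi,\e\ra-\beta\la f(\phi),\e\ra-\beta G(\phi,\e),
\]
where
\[
G(\phi,\e)=\frac{P[\phi+\e]-P[\phi]}{p+1}-\la f(\phi),\e\ra.
\]
For a union $I$ of consecutive unit intervals, put
\[
\Sigma(I)=\sum_{I_j\subset I}d_j^2,\qquad D_R(I)=\Sigma(I)+\int_I\|\nabla A_R\e\|^2dt,
\]
which is finite by Lemma \ref{lin}. With $W=|x|^{-b}(|u|^\alpha+|\phi|^\alpha)$, define
\[
\|g\|_{W(I)}=\sup_{\sigma\in\R}e^{-N|\sigma|}\|W^{1/2}T_\sigma g\|_{L^2(I\times\R^N)} .
\]
The square of this seminorm is subadditive in $I$. Also $\|T_sg\|_W\le e^{N|s|}\|g\|_W$, and $\|g\|_{W(I_j)}\lesssim\|g\|_{X(I_j)}$ by \eqref{Hol}.

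\begin{de}
Let $C_0\ge1$. A union $I$ of at most $R$ consecutive unit intervals is \emph{$(R,C_0)$-regular} if
\[
\|(T_s-1)g\|_{W(I)}\le C_0|s|^\kappa\|g\|_{V^2(I)}\qquad\text{for all }|s|\le1/R\text{ and }g\in V^2(I).
\]
\end{de}

We fix the ratio of consecutive scales to be $\omega=10^4$.

\begin{lem}\label{three}
Let $R$ be large, let $I=[\tau,\tau')$ be $(R,C_0)$-regular, and put $z=B_R^2\e$. Then, with all norms taken on $I$ and constants independent of $\eta$,
\begin{align}
\|z\|_{V^2}&\lesssim\min_{I_j\subset I}d_j+R^{-1/2}D_R^{1/2}+C_0R^{-\kappa}\|B_R\e\|_W,\label{a}\\
\|B_{\omega R}\e\|_W&\le\tfrac4\omega\|B_R\e\|_W+CC_0R^{-\kappa}\|z\|_{V^2},\label{b}\\
\Big|Z(\tau'-)-Z(\tau)-\int_I\cK\,dt\Big|&\lesssim R^{-1}\Sigma+R\|B_R\e\|_W^2+C_0^2R^{1-2\kappa}\|z\|_{V^2}^2.\label{c}
\end{align}
\end{lem}

\begin{proof}
\textbf{Step 1. Preliminary bounds.} By telescoping, for all $s\in\R$,
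\begin{equation}\label{tel}
\|(T_s-1)g\|_W\lesssim C_0|s|^\kappa(1+R|s|)e^{N|s|}\|g\|_{V^2}.
\end{equation}
We have $B_R^*=R\int_0^\infty e^{(N-R)s}(1-T_s)ds-\frac N{R-N}$ and $\|g\|_W\lesssim R^{1/2}\|g\|_{V^2}$. Hence
\begin{equation}\label{gain}
\|B_Rg\|_W+\|B_{\omega R}g\|_W+\|B_R^*g\|_W\lesssim C_0R^{-\kappa}\|g\|_{V^2}.
\end{equation}
Now \eqref{b} follows from the identity $B_{\omega R}=\omega^{-1}A_{\omega R}(1+B_R)B_R+B_{\omega R}B_R^2$, because $A_{\omega R}(1+B_R)$ has norm at most $3+O(1/R)$ for $\|\cdot\|_W$.

For $a,y\in\mathbb C$, let $F(a,y)=|a+y|^\alpha(a+y)-|a|^\alpha a$, and let $|x|^{-b}G_0(a,y)$ be the integrand of $G$. Let $\partial$ denote differentiation along the flow $a\mapsto e^\sigma a$. Then
\[
|y||\partial F|+|\partial G_0|+|\partial^2G_0|\lesssim|a|^\nu(|a|+|y|)^{\alpha-\nu}|y|^2.
\]
For $|y|\le|a|/2$ this is Taylor's formula, and otherwise the left side is $O(|a||y|^p)$. Put $\Phi=(1+|\lambda x|)^{2/\nu}|\phi|$, so that $P[\Phi]\lesssim P[\phi]$. By \eqref{Qb},
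\begin{equation}\label{pt}
|\e||\partial_sF(T_s\phi,\e)|+\sum_{k=0}^2|\partial_s^kG_0(U_s\phi,\e)|\lesssim e^{C|s|}(T_s\Phi+|\e|)^\alpha|\e|^2.
\end{equation}

\textbf{Step 2. Proof of \eqref{a}.} On each $I_j$ we have $(i\partial_t+\Delta)z=[\Delta,B_R^2]\e-B_R^2h$ and $\|z(t_j)\|\lesssim d_j$. By \eqref{jump}, the jumps of $z$ have total size at most $CR^{-1}\sum d_j\le CR^{-1/2}\Sigma^{1/2}$. It remains to test the right side of the equation against an atom $\chi$. By \eqref{comm} and \eqref{kato}, the commutator contributes $O(R^{-1/2}D_R^{1/2})$.

For the other term put $g=B_R^*\chi$, and write
\[
e^{bs}T_sh-h=\big(f(T_s\phi+T_s\e)-f(T_s\phi+\e)\big)+|x|^{-b}\big(F(T_s\phi,\e)-F(\phi,\e)\big).
\]
The first bracket is at most $Ce^{C|s|}(W+T_sW)|(T_s-1)\e|$. For the second, and for the factor $e^{bs}-1$, we use \eqref{pt}, \eqref{Hol} and $\|g\|_X\lesssim1$ on each $I_j$. This gives
\[
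\int_I|\la T_sh-h,g\ra|\,dt\lesssim e^{C|s|}\Big(\|(T_s-1)\e\|_W\|g\|_W+|s|\sum d_j\Big).
\]
By \eqref{diff}, $\|(T_s-1)\e\|_W\lesssim(1+R|s|)e^{N|s|}\|B_R\e\|_W$. By \eqref{gain}, $\|g\|_W\lesssim C_0R^{-\kappa}$. Averaging over $s<0$ against $Re^{Rs}$ bounds $\int\la B_Rh,g\ra dt$ and proves \eqref{a}.

\textbf{Step 3. Proof of \eqref{c}.} On each $I_j$, the equation $i\e_t+\Delta\e+h=0$ and \eqref{alg} give
\begin{equation}\label{ell}
\ell'=-2\la\Delta\phi,\e\ra-\beta\la f(\phi),\e\ra-\la h-f'(\phi)\e,\Lambda\phi\ra.
\end{equation}
The pairings make sense because $\Delta Q,\Delta\Lambda Q\in L^2+L_b^*$. Let $\cG(s)=G(\phi,U_s\e)=e^{\beta s}G(U_{-s}\phi,\e)$. Then
\[
\cG'(0)=\beta G(\phi,\e)-\la h-f'(\phi)\e,\Lambda\phi\ra,
\]
so \eqref{vir} and \eqref{ell} yield
\[
Z'=\cK+\cG'(0)-\la h,\Lambda_R\e\ra .
\]
By Taylor's formula, $\la h,(U_s-1)\e\ra=\cG(s)-\cG(0)-\mathcal R(s)$, where
\[
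\int_I|\mathcal R(s)|\,dt\lesssim e^{C|s|}\|(U_s-1)\e\|_W^2\lesssim e^{C|s|}\big(\|(T_s-1)\e\|_W^2+s^2\Sigma\big).
\]
By \eqref{pt} and \eqref{Hol}, $\int_I|\cG^{(k)}(s)|dt\lesssim e^{C|s|}\Sigma$ for $k\le2$. Consequently $\int k_R(s)(\cG(s)-\cG(-s))ds$ differs from $\cG'(0)$ by $O(\Sigma/R)$ in $L^1(I)$. Next, $\e=z+A_R(1+B_R)\e$, so \eqref{diff} and \eqref{tel} give
\[
\|(T_s-1)\e\|_W\lesssim e^{N|s|}\big(C_0|s|^\kappa(1+R|s|)\|z\|_{V^2}+R|s|\|B_R\e\|_W\big).
\]
Since $k_R(s)\lesssim Rs^{-1}e^{-Rs/2}$, the terms $\mathcal R(\pm s)$ contribute at most a constant times the right side of \eqref{c}.

Finally we estimate the jumps. The form $\la\Lambda g_1,ig_2\ra$ is symmetric, and $\la\Lambda\phi,i\phi\ra=0$. With $\bar\e_j=\frac12(\e(t_j)+\e(t_j-))$, it follows that
\begin{equation}\label{jumpZ}
\ell(t_j)-\ell(t_j-)=\la\Lambda\psi_j,i\bar\e_j\ra,\qquad Z(t_j)-Z(t_j-)=\la(\Lambda-\Lambda_R)\psi_j,i\bar\e_j\ra.
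\end{equation}
By \eqref{LR} and \eqref{jump}, the jump of $Z$ is $O(R^{-1}(d_{j-1}^2+d_j^2))$.
\end{proof}

The next lemma is where the weight $|x|^{-b}$ produces a gain.

\begin{lem}\label{reg}
There is $C_0$, independent of $\eta$, such that for large $R$ every union $I$ of at most $R$ consecutive unit intervals is $(R,C_0)$-regular.
\end{lem}

\begin{proof}
Let $|s|\le1/R$, $\|g_0\|=1$ and $g=(T_s-1)e^{it\Delta}g_0$. It suffices to show that
\begin{equation}\label{free}
\|g\|_{W(I)}\lesssim|s|^{2\kappa}.
\end{equation}
Indeed, the pieces in (V2) then satisfy $\|(T_s-1)g_n\|_W\lesssim\min\{|s|^{2\kappa},R^{1/2}2^{-n(1-2/q)}\}$, and the sum of these bounds is $O(|s|^{2\kappa}\log\frac1{|s|})$.

Below, $T_\sigma$ multiplies every norm of $g$ that we use by at most $e^{N|\sigma|}$, so we only estimate $\iint W|g|^2$. Since $|x|^{-b}|\phi|^\alpha\lesssim|x|^{-2}$, the contribution of $\phi$ is covered by \eqref{kato}. We may therefore take $\eta=0$. Then $\phi=0$, $\e=u$ and $d_j=1$.

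\textbf{Case 1. $N\ge2$.} Take $n$ slightly larger than $N/2$, and put
\[
\theta=s_c+n-\frac N2,\qquad\gamma=\frac b{2+\theta\alpha},\qquad\frac1m=1-\frac N{2n},\qquad V=\big(|x|^{-b\theta}|u|^{2+\theta\alpha}\big)^{1/n}.
\]
We can assume $\theta<1$ and $1/m\le4\kappa$. Then $\gamma\ge8\kappa$ and $W=|x|^{-2\gamma}V^{1-\gamma}$. By H\"older's inequality $\int V^n\le M[u]^{1-\theta}P[u]^\theta$, so by \eqref{norm}
\[
\|V\|_{L^n_x}^m\lesssim P[u]^{\theta/(\theta-s_c)}\lesssim P[u].
\]
The pair $(2m',2n')$ is admissible and is not an endpoint. Thus $\iint V|g|^2\lesssim R^{1/m}$, and by \eqref{kato}
\[
\iint W|g|^2\le\Big(\iint|x|^{-2}|g|^2\Big)^\gamma\Big(\iint V|g|^2\Big)^{1-\gamma}\lesssim|s|^{\gamma}R^{1/m}\le|s|^{4\kappa}.
\]

\textbf{Case 2. $N=1$.} Here $|u|^\alpha\lesssim|u|^{4-2b}$, because either $s_c=0$ or $u$ is bounded. By H\"older's inequality and \eqref{kato},
\begin{equation}\label{red}
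\iint W|g|^2\lesssim|s|^{b/2}\Big(\iint|u|^4|g|^2\Big)^{1-b/2}.
\end{equation}
Let $R_n=\omega^nR_0$. Say that $I$ has \emph{level $n$} if it consists of at most $\omega^n$ consecutive unit intervals. We claim that, if first $C_1$ and then $R_0$ are chosen large, every $I$ of level $n$ satisfies
\[
\text{(A) $I$ is $(R_n,1)$-regular},\qquad\text{(B) }\|B_{R_n}u\|_{W(I)}\le1,\qquad\text{(C) }\|B_{R_n}^2u\|_{V^2(I)}\le C_1.
\]

First, (A) and (B) imply (C). Let $R=R_n$ and $z=B_R^2u$. Since $|Z|\lesssim R$ and $S_u(I)\le R$, \eqref{c} gives $D_R\lesssim R+R^{1-2\kappa}\|z\|_{V^2}^2$. Then \eqref{a} gives $\|z\|_{V^2}\lesssim1+R^{-\kappa}\|z\|_{V^2}$. The norm is finite by \eqref{a}, so (C) holds with $C_1$ independent of $R_0$.

For $n=0$, (A) follows from \eqref{red} and the $L^6_{t,x}$ Strichartz estimate, and (B) follows from \eqref{gain}. Let $n\ge1$, and assume the claim at lower levels. Applying \eqref{b} on at most $\omega$ subintervals of level $n-1$, we get
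\[
\|B_{R_n}u\|_{W(I)}\le\omega^{1/2}\big(4/\omega+CC_1R_0^{-\kappa}\big)\le1,
\]
which is (B).

For (A), put $c=1-1/\omega$. The identity $B_{\omega R}=(1-cA_{\omega R})B_R$ gives $u=B_{R_{n-1}}^2u+v$, where
\[
v=(1+B_{R_0})A_{R_0}u+\sum_{k=0}^{n-2}(2c-c^2A_{R_{k+1}})A_{R_{k+1}}B_{R_k}^2u.
\]
By (C), $\|B_{R_{n-1}}^2u\|_{L^6(I\times\R)}\lesssim C_1$. For the $k$th term of $v$, split $I$ into at most $\omega^{n-k}$ intervals of level $k$. By \eqref{1d} and (C), the fourth power of its norm in $L^4_x(|x|dx)L^\infty_t$ is at most $C\omega^{n-k}R_{k+1}C_1^4\lesssim C_1^4R_n$. The first term of $v$ obeys the same bound, by \eqref{unit}. Using \eqref{1d} again, for $|s|\le1/R_n$,
\[
\iint|u|^4|g|^2\lesssim C_1^4\big(1+n^4R_n|s|\big)\lesssim C_1^4\log^4\frac1{|s|}.
\]
With \eqref{red}, this proves \eqref{free} with a constant depending on $C_1$ but not on $R_0$. Since $|s|\le1/R_0$, (A) follows for large $R_0$.

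Finally, if $R_n\le R<R_{n+1}$, a union of at most $R$ unit intervals splits into $O(R_0)$ intervals of level $n$. So \eqref{free} holds in general.
\end{proof}

From now on $R$ is a large power of $\omega$, and a \emph{block} is a union of exactly $R$ consecutive unit intervals.

\begin{lem}[Long-time estimate]\label{err}
For every block $I=[\tau,\tau')$,
\[
\Big|Z(\tau'-)-Z(\tau)-\int_I\cK\,dt\Big|\lesssim R^{-2\kappa}D_R(I).
\]
\end{lem}

\begin{proof}
Write $D=D_R(I)$. For a large power $\rho\le R$ of $\omega$, split $I$ into intervals $I'$ made of $\rho$ unit intervals, and put $y(\rho)^2=\sum_{I'}\|B_\rho\e\|_{W(I')}^2$. On each $I'$ we have $\min d_j^2\le\Sigma(I')/\rho$. Lemma \ref{reg}, \eqref{a}, \eqref{b} and \eqref{comm} then give
\[
y(\omega\rho)\le\big(4/\omega+C\rho^{-2\kappa}\big)y(\rho)+C\rho^{-1/2-\kappa}D^{1/2}.
\]
Start from a fixed $\rho_0$ with $C\rho_0^{-2\kappa}\le1/\omega$. There $y(\rho_0)^2\lesssim D$ by \eqref{unit}. Since $5/\omega\le\frac12\omega^{-1/2-\kappa}$, iteration gives $\|B_R\e\|_{W(I)}\lesssim R^{-1/2-\kappa}D^{1/2}$. By \eqref{a}, $\|B_R^2\e\|_{V^2(I)}\lesssim R^{-1/2}D^{1/2}$. Insert both bounds in \eqref{c}.
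\end{proof}

We turn to the sign of $\cK$. Define
\[
\mu(t)=M[Q]-M[u]+\frac{\beta-2}{p+1}\big(P[Q]-P[u(t)]\big)\ge0,\qquad c_*=\frac4{\|xQ\|^2}.
\]
In the next lemma, $o(1)$ denotes a quantity that is arbitrarily small when $\eta$ is small and $R$ is large in terms of $\eta$.

\begin{lem}[Monotonicity]\label{mono}
Let $\eta>0$ be small and $R\ge R(\eta)$. For every block $I=[\tau,\tau')$, the increment $[Z]=Z(\tau')-Z(\tau)$ satisfies $[Z]\gtrsim_\eta\Sigma(I)$. If all unit intervals of $I$ are near, then
\begin{equation}\label{m1}
[Z]\gtrsim\Sigma(I)+\int_I\lambda^2\mu\,dt.
\end{equation}
If in addition $s_c=0$, then
\begin{equation}\label{m2}
(1+o(1))[Z]\ge\int_I\lambda^2(\mu+c_*\ell^2)\,dt.
\end{equation}
\end{lem}

\begin{proof}
By \eqref{dcomp}, $d_{j+1}\lesssim d_j/\eta$. Lemma \ref{err} and \eqref{jumpZ} therefore give
\begin{equation}\label{incr}
[Z]=\int_I\cK\,dt+O_\eta(R^{-2\kappa})D_R(I).
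\end{equation}
On each unit interval, \eqref{gain} and \eqref{unit} give
\begin{equation}\label{small}
\|B_R\e\|_{W(I_j)}\lesssim R^{-\kappa}d_j.
\end{equation}

\textbf{Step 1. Far intervals.} On a far interval $d(t)\ge\eta/2$. We claim that $K[A_Ru]\ge c_\eta\|\nabla A_Ru\|^2$ for large $R$, whenever $A_Ru(t)\in H^1$. Otherwise there are solutions, times and $R\to\infty$ along which the functions $A_Ru$ satisfy the hypotheses of Lemma \ref{comp}, because $A_R$ has norm $1+O(1/R)$ on $L^2$ and on $L_b$. Their distance to $\cQ$ then tends to zero, and $B_Ru\to0$ by \eqref{pyth}. This contradicts $d\ge\eta/2$.

By convexity, $P[u]\le P[A_Ru]+(p+1)\la f(u),B_Ru\ra$. By \eqref{small}, the last term has time integral $O(R^{-\kappa})$. Hence, using also \eqref{GN},
\[
\int_{I_j}\cK\ge c_\eta\int_{I_j}\|\nabla A_Ru\|^2-CR^{-\kappa},\qquad\eta_0\lesssim\int_{I_j}\|\nabla A_Ru\|^2+R^{-\kappa}.
\]
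Thus $\int_{I_j}\cK\gtrsim_\eta D_R(I_j)$.

\textbf{Step 2. Near intervals.} By the symmetries we may assume $\phi=e^{it}Q$ on $I_j$, so $|I_j|\sim\eta_0$. The equation for $Q$ and the identity $-2\la\phi,\e\ra=M[Q]-M[u]+\|\e\|^2$ give
\[
\cK=\mu+\|\e\|^2+\|\nabla A_R\e\|^2-2G(\phi,\e).
\]
We have $|2G-\la f'(\phi)\e,\e\ra|\lesssim\|\e\|_{L_b}^{2+\nu}+\|\e\|_{L_b}^q$, whose time integral is $O(d_j^{2+\nu})$. Put $g=e^{-it}A_R\e$. By \eqref{pyth} and \eqref{small},
\begin{equation}\label{quad}
\int_{I_j}\cK\,dt=\int_{I_j}\big(\mu+\|B_R\e\|^2+\cH(g)\big)dt+o(1)d_j^2.
\end{equation}

We estimate the scalar products in \eqref{coer}. Replacing $g$ by $e^{-it}\e$ changes each of them by $o(1)d_j$ in $L^2(I_j)$. For $\chi=f(Q)$ this follows from \eqref{small}, and for the others from $\|B_R^*\chi\|\lesssim1/R$.

The choice of $\phi$ makes $\la\e,i\phi\ra$ vanish at $t_j$, and also $\la\e,\Lambda\phi\ra$ if $s_c=0$. By Lemma \ref{local}(ii) and \eqref{Qb}, these products are at most $C\eta_0^{c}d_j$ on $I_j$, with $C,c>0$ independent of $\eta_0$. If $s_c=0$, then $|\la\e,\phi\ra|\lesssim\min\{\eta,\mu+d_j^2\}$. If $s_c>0$, then $|\la\e,f(\phi)\ra|\lesssim\mu+G$, where $\int_{I_j}G\lesssim d_j^2$. This product is also $o(1)$, because $\e$ is small in $L^2$ and bounded in $L_b$. Altogether,
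\[
\sum_{\chi\in\mathcal O}\int_{I_j}\la g,\chi\ra^2dt\le C\eta_0^{2c}|I_j|d_j^2+o(1)\Big(d_j^2+\int_{I_j}\mu\,dt\Big).
\]
On the other hand, $\|g\|^2+\|B_R\e\|^2\ge\|\e\|^2\ge d_j^2/4$. We now fix $\eta_0$ small enough. Then \eqref{coer} and \eqref{quad} give
\[
\int_{I_j}\cK\,dt\gtrsim D_R(I_j)+\int_{I_j}\mu\,dt.
\]
With \eqref{incr} and Step 1, this proves the first assertion. It also proves \eqref{m1}, with $D_R(I)$ in place of $\Sigma(I)$.

\textbf{Step 3. The sharp bound for $s_c=0$.} Since $L_+\ge0$ on $Q^\perp$,
\[
\la L_+g_1,g_1\ra\ge-C|\la g,Q\ra|\|g\|_{H^1}\ge-o(1)\big(\mu+d_j^2+\|\nabla g\|^2\big).
\]
By \eqref{alg}, $\la L_-(|x|^2Q),|x|^2Q\ra=4\|xQ\|^2$. The Cauchy-Schwarz inequality for $L_-$ then gives
\[
\la L_-g_2,g_2\ra\ge c_*\la\Lambda Q,g_2\ra^2=c_*\ell^2+O(d_j^2/R).
\]
Insert these bounds in \eqref{quad} and \eqref{incr}. By Step 2, all errors are $o(1)[Z]$. This proves \eqref{m2}.
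\end{proof}

\begin{proof}[Proof of Proposition \ref{virial}]
Fix $\eta$ and $R$ as in Lemma \ref{mono}. Cut $[t_-,t_+]$ into consecutive blocks, starting at $t_-$, and a remainder $[\tau,t_+]$ on which $S_u<R\eta_0$. By \eqref{dcomp}, $d\lesssim d(t_+)$ on the remainder, so its contribution is acceptable. On a block $I$ we have $\int_IP[u]d^2\lesssim\Sigma(I)\lesssim[Z]$. The increments add up to $Z(\tau)-Z(t_-)$, which is at most $C(d(t_+)+d(t_-))$ by \eqref{LR}.
\end{proof}

\section{Proof of the scattering criterion}

Let $s_c>0$. We rescale so that $M[u]=M[Q]$, and then \eqref{norm} holds on $I$.

\begin{lem}\label{onepass}
For every small $\eta>0$ there is an interval $J\subset I$, possibly empty, such that $d<\eta$ on $J$ and $S_u(I\setminus J)\lesssim_\eta1$.
\end{lem}

\begin{proof}
Let $J$ be the convex hull of $\{d\le\eta'\}$, where $\eta'\ll\eta^2$. Proposition \ref{virial} bounds $S_u(I\setminus J)$. Suppose $t_-<t<t_+$, $d(t_\pm)\le\eta'$ and $d(t)\ge\eta$. By \eqref{dcomp}, $[t_-,t]$ contains a unit interval on which $d\ge\eta/2$. Proposition \ref{virial} gives $\eta^2\lesssim\eta'$, a contradiction.
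\end{proof}

Where $d$ is small, write $u=e^{i\theta(t)}(Q+\zeta)$ with $\|\zeta\|=d$ and $\zeta=\zeta_1+i\zeta_2$. Then $\la\zeta_2,Q\ra=0$, $\la\zeta_1,Q\ra=-d^2/2$, and
\begin{equation}\label{zeta}
i\zeta_t=(\theta'-1)(Q+\zeta)+L_+\zeta_1+iL_-\zeta_2-\mathcal N,\qquad|\mathcal N|\lesssim|x|^{-b}(Q+|\zeta|)^{\alpha-1}|\zeta|^2.
\end{equation}
Put $n(t)=\|\zeta\|+\|\zeta\|_{L_b}\lesssim1$. Pairing \eqref{zeta} with $Q$ gives $|\theta'-1|\lesssim n$.

The energy gives no information on $\zeta$ here. We use instead that the linear part of $Z$ is, up to quadratic errors, a time derivative of arbitrarily high order.

\begin{lem}\label{expo}
There are $\eta,c>0$ such that, if $d<\eta$ on $[t_0-L,t_0+L]\subset I$ and $L\ge1$, then
\[
\int_{t_0-1}^{t_0+1}(\mu+n^2)\,dt\lesssim e^{-cL}.
\]
\end{lem}

\begin{proof}
Fix $\eta,R$ as in Lemma \ref{mono}; constants may now depend on them. We may assume that $t_0=0$ and that $L$ is large. Put $Y=\mu+n^2$ and $\ell_0=-\la\Lambda Q,\zeta_2\ra$. We have $|\la f(Q),\zeta_1\ra|\lesssim Y$, so \eqref{zeta} and \eqref{alg} give $|\ell_0'|\lesssim Y$.

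\textbf{Step 1. Approximate primitives.} We construct functions $\ell_j$, $j\ge1$, with
\begin{equation}\label{chain}
|\ell_j|\le C^{j},\qquad|\ell_j'-\ell_{j-1}|\le C^{j}n^2.
\end{equation}
Let $\mathcal Z$ be the space of real continuous $\psi$ for which the norm $\|e^{(1-\nu/2)|x|}\psi\|_{L^\infty}$ is finite. It contains $Q$ and $\Lambda Q$. For $\psi\in\mathcal Z$ we have $|\psi|\lesssim\|\psi\|_{\mathcal Z}Q^{1-\nu}e^{-\nu|x|/4}$, so $\int|\psi\mathcal N|\lesssim\|\psi\|_{\mathcal Z}n^2$ by H\"older's inequality.

The operator $(1-\Delta)^{-1}$ is bounded on $\mathcal Z$. Since $b<\min\{2,N\}$ and $Q$ decays, $(1-\Delta)^{-1}|x|^{-b}Q^\alpha$ is compact on $\mathcal Z$. By Lemma \ref{spec} and the Fredholm alternative, $L_+^{-1}$ is bounded on $\mathcal Z$ and $L_-^{-1}$ is bounded on $\mathcal Z\cap Q^\perp$. Their values lie in $H^1$ and have Laplacian in $L^2+L_b^*$, so they can be paired with \eqref{zeta}.

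Suppose $\ell_{j-1}=\la\psi,\zeta_2\ra$ with $\psi\in\mathcal Z\cap Q^\perp$. We set $\ell_j=\la L_-^{-1}\psi,\zeta_1\ra$. Suppose instead $\ell_{j-1}=\la\psi,\zeta_1\ra$ with $\psi\in\mathcal Z$. We set $\ell_j=-\la L_+^{-1}(\psi-aQ),\zeta_2\ra$, with $a$ chosen so that $L_+^{-1}(\psi-aQ)\perp Q$. This is possible because $\la L_+^{-1}Q,Q\ra=\frac{s_c}2M[Q]\ne0$ by \eqref{alg}. In both cases \eqref{zeta} gives \eqref{chain}.

\textbf{Step 2. A Gaussian weight.} Let $w(t)=e^{-\gamma^2t^2/L}$, with $\gamma>0$ small. Cauchy's estimate on a circle of radius $j/\gamma$ gives
\[
|w^{(j)}(t)|\le(e^3\gamma)^jw(t)\qquad(|t|\le L,\ 1\le j\le L).
\]
Cut $[-L,L]$ into consecutive blocks $[\tau_k,\tau_{k+1})$ and a remainder. By \eqref{unit}, the blocks have length $\sim1$ and the remainder has length $O(1)$. Integrals below are over the union of the blocks. On a unit interval $\int_{I_j}n^2\lesssim d_j^2$, and $Z(\tau_k)=\ell_0(\tau_k)+O(d(\tau_k)^2)$. We use \eqref{m1}, sum the quadratic part of $Z$ by parts, and use $|\ell_0'|\lesssim Y$ for the linear part. This gives
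\[
\int wY\lesssim\sum_kw(\tau_k)\big(Z(\tau_{k+1})-Z(\tau_k)\big)=\int w\ell_0'+O\Big(\gamma\int wY+e^{-\gamma^2L}\Big).
\]
Now $\int w\ell_0'=-\int w'\ell_0+O(e^{-\gamma^2L})$. By \eqref{chain}, for $1\le j\le L-1$,
\[
\int w^{(j)}\ell_{j-1}=-\int w^{(j+1)}\ell_j+O\Big((C\gamma)^j\Big(\int wY+e^{-\gamma^2L}\Big)\Big).
\]
After the last step the remaining integral is $O(L(C\gamma)^{L-1})$. Therefore $\int wY\lesssim\gamma\int wY+e^{-\gamma^2L}$, and the lemma follows for small $\gamma$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{crit}]
Take $\eta$ from Lemma \ref{expo} and $J$ from Lemma \ref{onepass}. If $\delta>0$, then $\mu\gtrsim\delta$, so Lemma \ref{expo} gives $|J|\lesssim\log(2/\delta)$. Since $P[u]\le P[Q]$, the bound on $\cT$ follows. Scattering follows from Lemma \ref{scat}, as an $H^1$ solution with bounded potential energy is bounded in $H^1$.

Let $\delta=0$ and $I=[0,+\infty)$. If $J$ is bounded, then $u$ scatters as before. Otherwise Lemma \ref{expo} and \eqref{dcomp} show that $d(t)$ and $\int_t^\infty|\theta'-1|$ decay exponentially. This is the second alternative in (ii).
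\end{proof}

\section{Proof of the sharp bounds}

We prove \eqref{loglaw} and \eqref{sqrtlaw}. The upper bounds below hold on every compact interval of existence, for every $\delta\in(0,1)$. Global existence and scattering then follow from the local theory, the $H^1$ bounds of \cite{Gen,Far}, and Lemma \ref{scat}.

\begin{proof}[Proof of Theorem \ref{main} for $s_c>0$]
Rescale so that $M[u]=M[Q]$. Then $\|\nabla u(t)\|<\|\nabla Q\|$, so \eqref{norm} holds by \eqref{GN}. Also $E[Q]-E[u]\gtrsim\delta$.

\textbf{Step 1. Dynamics near $Q$.} Let $J$ be an interval on which $d\le\eta$, where $\eta$ is small and fixed. Expanding $E+M/2$ at $Q$ gives
\[
E[u]-E[Q]=\tfrac12\|\zeta\|_{H^1}^2-G(Q,\zeta).
\]
Thus $\|\zeta\|_{H^1}\lesssim\|\zeta\|_{L_b}$, and the Gagliardo-Nirenberg inequality gives $\|\zeta\|_{H^1}\lesssim d$. Consequently $\cH(\zeta)\le-c\delta+Cd^{2+\nu}$ and $\|\mathcal N\|_{H^{-1}}\lesssim d^{1+\nu}$.

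Put $a_1=\la\zeta_1,Y_2\ra$, $a_2=\la\zeta_2,Y_1\ra$ and $r=\zeta_1-a_1Y_1$. Then $\la r,L_+Y_1\ra=0$, and
\[
\cH(\zeta)=-e_0a_1^2+\la L_+r,r\ra+\la L_-\zeta_2,\zeta_2\ra.
\]
By Lemma \ref{spec}, the last two terms control $\|r\|_{H^1}^2+\|\zeta_2\|_{H^1}^2$. Hence
\[
|a_2|\lesssim d\sim|a_1|,\qquad|a_1|\gtrsim\sqrt\delta.
\]
Since $Y_1\perp Q$, \eqref{zeta} gives $a_1'=e_0a_2+O(d^{1+\nu})$ and $a_2'=e_0a_1+O(d^{1+\nu})$. The bounded function $\xi=a_2/a_1$ therefore satisfies
\[
\xi'=e_0(1-\xi^2)+O(d^\nu),\qquad(\log|a_1|)'=e_0\xi+O(d^\nu).
\]
So $J$ splits into three consecutive intervals $J_-,J_0,J_+$, possibly empty, on which $\xi<-\frac12$, $|\xi|\le\frac12$ and $\xi>\frac12$, respectively, and $|J_0|\lesssim1$. The function $|a_1|$ decreases exponentially on $J_-$ and increases exponentially on $J_+$. Hence $\int_Jd^\nu\lesssim1$. As $P[u]=P[Q]+O(d)$, it follows that $\cT[u;J]=|J|+O(1)$.

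On $J_\pm$ we have $|a_1\pm a_2|\sim d$ and $(\log|a_1\pm a_2|)'=\pm e_0+O(d^\nu)$. Thus, when $J_\pm$ is not empty,
\begin{equation}\label{len}
e_0|J_\pm|=\log\frac{\sup_{J_\pm}d}{\inf_{J_\pm}d}+O(1).
\end{equation}

\textbf{Step 2. Conclusion.} Take $J$ from Lemma \ref{onepass}. Since $d\gtrsim\sqrt\delta$ on $J$, \eqref{len} gives $\cT[u;\R]\le e_0^{-1}\log(1/\delta)+C$.

For the lower bound take $u_0=U_{-\sigma}Q$, with $\sigma>0$ small. It satisfies \eqref{MK}, and
\[
E[u_0]=\Big(\frac{e^{-2\sigma}}2-\frac{e^{-\beta\sigma}}\beta\Big)\|\nabla Q\|^2=E[Q]-\frac{\beta-2}2\sigma^2\|\nabla Q\|^2+O(\sigma^3).
\]
So equality holds in \eqref{ME} for some $\sigma\sim\sqrt\delta$, and then $d(0)\sim\sqrt\delta$ and $\xi(0)=0$. Let $J$ be the maximal interval containing $0$ on which $d\le\eta$. It is bounded by Step 1, so $d=\eta$ at both endpoints. On $J_0$, which contains $0$, we have $d\sim\sqrt\delta$. By \eqref{len}, $|J|=e_0^{-1}\log(1/\delta)+O(1)$. This proves \eqref{loglaw}.
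\end{proof}

\begin{proof}[Proof of Theorem \ref{main} for $s_c=0$]
Now $\mu=M[Q]-M[u]\ge\delta M[Q]$ is constant.

\textbf{Step 1. Upper bound.} Fix a small $\sigma>0$. Choose $\eta$ and $R$ so that the $o(1)$ in \eqref{m2} is at most $\sigma$. By \eqref{unit}, we can also ensure that $(1-\sigma)\tau_R\le\int_I\lambda^2dt\le2\tau_R$ on blocks $I$ made of near intervals, where $\tau_R=R\eta_0/P[Q]$. Let $\eta'<\eta$ be small in terms of $\sigma$ and $R$.

Cut a compact interval of existence into consecutive blocks and a remainder on which $S_u<R\eta_0$. Call a block \emph{good} if $d\le\eta'$ on it. By Proposition \ref{virial} and \eqref{dcomp}, at most $C(\eta')$ blocks are not good. If no block is good, then $S_u\le C_\sigma$. In that case \eqref{Hol} and Lemma \ref{local} give $S_u\lesssim_\sigma M[u]$, so $\cT\lesssim_\sigma1$. We may therefore assume that some block is good, and then $\mu\lesssim\eta'$.

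Let $Z_0$ be the initial value of $Z$ on a good block, so that $|Z_0|\lesssim\eta'$. By \eqref{ell}, \eqref{pt}, \eqref{jumpZ} and \eqref{m1}, the total variation of $\ell$ on the block is at most $C(\Sigma+\int\lambda^2\mu)\lesssim[Z]$. With \eqref{LR}, this gives $|\ell-Z_0|\lesssim R[Z]$. Hence $\ell^2\ge Z_0^2-CR\eta'[Z]$, and \eqref{m2} yields
\[
[Z]\ge(1-3\sigma)\tau_R(\mu+c_*Z_0^2).
\]
The right side is $O(R\sqrt{\eta'})\sqrt{\mu+Z_0^2}$. So $\mu+c_*y^2$ is almost constant for $y$ within that distance of $Z_0$, and
\[
\int_{Z_0}^{Z_0+[Z]}\frac{dy}{\mu+c_*y^2}\ge(1-4\sigma)\tau_R .
\]
Every block has $[Z]\ge0$, so these ranges of integration do not overlap. The integral over $\R$ equals $\pi/\sqrt{c_*\mu}$, and each block contributes $\tau_RP[Q]$ to $S_u$. Therefore
\[
\frac{S_u}{P[Q]}\le\frac1{1-4\sigma}\,\frac{\pi\|xQ\|}{2\sqrt\mu}+C_\sigma .
\]
Since $M[u]\ge M[Q]-C\eta'$ and $\sigma$ is arbitrary, the upper bound follows.

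\textbf{Step 2. Lower bound.} Take $u_0=\sqrt{1-\delta}\,Q$. Its energy is $E=\frac\delta2M[Q]+O(\delta^2)$. By the classical virial identity (see \cite{Gen,Far}),
\[
\mathcal V(t):=\|xu(t)\|^2=\mathcal V_0+8Et^2,\qquad\mathcal V_0=(1-\delta)\|xQ\|^2 .
\]
Define $v(t)=U_s\big(e^{-i|x|^2\mathcal V'/(8\mathcal V)}u(t)\big)$, where $e^{2s}=\mathcal V/\mathcal V_0$. A direct computation gives
\[
M[v]=M[u],\qquad\|xv\|^2=\mathcal V_0,\qquad E[v]=\frac{\mathcal V}{\mathcal V_0}\Big(E-\frac{\mathcal V'^2}{32\mathcal V}\Big)=E,\qquad P[v]=\frac{\mathcal V}{\mathcal V_0}P[u].
\]
We claim that $P[v(t)]\ge P[Q]-o(1)$ as $\delta\to0$, uniformly in $t$. Let $v_n$ correspond to any sequences $\delta_n\to0$ and $t_n$. By the uncertainty principle $\|\nabla v_n\|\gtrsim1$, while $K[v_n]=2E[v_n]\to0$. Lemma \ref{comp} gives $e^{i\theta_n}U_{\sigma_n}v_n\to Q$ in $H^1$. By Fatou's lemma, $\|xQ\|^2\le\liminf e^{-2\sigma_n}\|xv_n\|^2$, so $\limsup\sigma_n\le0$. As $e^{2\sigma_n}P[v_n]\to P[Q]$, the claim follows. Consequently
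\[
\cT[u;\R]\ge(1-o(1))\int_\R\frac{\mathcal V_0\,dt}{\mathcal V_0+8Et^2}=(1-o(1))\,\pi\sqrt{\frac{\mathcal V_0}{8E}}=(1-o(1))\frac{\pi\|xQ\|}{2\|Q\|\sqrt\delta}.
\]
This proves \eqref{sqrtlaw}.
\end{proof}

\end{document}
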